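# Exact Confidence Sets for the CLR and CIL Tests under Weak Identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear instrumental variables (IV) models with heteroskedastic, autocorrelated, or clustered (HAC) errors, confidence sets based on the conditional likelihood ratio (CLR) and conditional integrated likelihood (CIL) tests are currently approximated by grids or polynomials. We invert both tests exactly. Our algorithm stops with probability one and finds every component of the set, so it has no coverage error. Its expected number of critical value evaluations is polynomial in the number of instruments and in the condition number of the variance matrix, uniformly in instrument strength. By contrast, interpolating the p-value at any fixed degree gives confidence level zero. The main tool is a log-concavity property of conditional acceptance probabilities.

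We also invert both tests when critical values are simulated. With $k$ instruments, the endpoints of the CLR set are then roots of one polynomial of degree below $16k^2$ per draw, whatever the variance matrix.

## 1 Introduction

Under weak identification, a valid confidence set must be unbounded with positive probability (Dufour, 1997). Such sets are usually obtained by inverting a test whose size does not depend on instrument strength. The reported set inherits this guarantee only if the inversion is correct.

Consider the model
$$
y_{1i}=y_{2i}\beta+w_i'\gamma_1+u_i,\qquad y_{2i}=z_i'\delta+w_i'\gamma_2+v_{2i},
$$
with one endogenous regressor, $k\ge2$ instruments $z_i$, and covariates $w_i$. Moreira (2003) introduces the CLR test, and Mikusheva (2010) inverts it under homoskedasticity. For HAC errors, Kleibergen (2005) studies the conditional quasi-likelihood ratio (CQLR) test, and Andrews and Mikusheva (2016) and Moreira and Moreira (2019) study the CLR test. Moreira, Ridder, and Sharifvaghefi (2017) propose the CIL test.

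The closest work is Moreira and Schlemper (2026), henceforth MS. They invert the Anderson–Rubin (AR), Lagrange multiplier (LM), and CQLR tests exactly. For CLR and CIL they use polynomial approximation, and their Proposition 1 shows that a uniform approximation error $\varepsilon$ changes coverage by at most $\varepsilon$. Borelli, Exel, Moreira, and Sharifvaghefi (2026) invert the AR and LM tests by eigenvalue methods. Moreira, Newey, and Sharifvaghefi (2026) compute the likelihood ratio statistic exactly at a given null value. None of these papers inverts the CLR or CIL test exactly under HAC errors.

We do so for every positive definite variance matrix and every significance level. Theorem 1 replaces the coverage error $\varepsilon$ by zero, at an expected cost that is bounded uniformly in instrument strength. Theorem 2 covers simulated critical values. We also prove that the CQLR critical value function is strictly convex. The CQLR algorithm of MS relies on this property, which they check numerically.

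Our convexity results rest on Prékopa (1973). Subdividing until each cell is monotone or free of zeros is a standard way to isolate roots; see Burr and Krahmer (2011), and Cucker, Ergür, and Tonelli-Cueto (2019) for an average-case analysis of such methods. Exact Monte Carlo tests go back to Dwass (1957). Aronow, Chang, and Lopatto (2024) and Xu (2025) invert randomization tests by locating the points where the observed and resampled statistics cross. Theorem 2 applies that idea to statistics defined by a supremum or an integral.

Section 2 shows why a fixed approximation degree is not enough. Section 3 gives the algorithm and the main theorem, which Section 4 proves. Section 5 treats simulated critical values and the CQLR test. Section 6 concludes.

## 2 Current Practice: An Example

Write $\beta=\tan\theta$. Let $G(\theta)$ be the conditional null distribution function of the test statistic, evaluated at its observed value. The confidence set is $\{G\le1-\alpha\}$. In their Section 5.2, MS replace $G$ by a polynomial $\widehat G$. Strong instruments make the confidence set narrow, so it can fall between the interpolation nodes.

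**Proposition 1.** *For the CLR or CIL test, let $\widehat G$ be the polynomial that interpolates $G$ at a fixed finite set of nodes. If the true value is not a node, the coverage of $\{\widehat G\le1-\alpha\}$ tends to zero as instrument strength tends to infinity.*

The proof is in the appendix. The result does not contradict Proposition 1 of MS. It shows that no fixed interpolation degree delivers a small $\varepsilon$ for all samples. Moreira and Sharifvaghefi (2026) find a related failure when the statistic itself is computed on a grid.

## 3 Valid Confidence Regions: Derivation

### 3.1 The CLR and CIL Confidence Regions

Let $Z_\perp$ contain the instruments with the covariates partialled out. Put $R=(Z_\perp'Z_\perp)^{-1/2}Z_\perp'[y_1,y_2]$ and $x=\operatorname{vec}(R)$. Define $a_\theta=(\sin\theta,\cos\theta)'$ and $b_\theta=(\cos\theta,-\sin\theta)'$. The parameter $\theta$ lies on the circle $\mathbb R/\pi\mathbb Z$, where $\pi/2$ represents $\beta=\pm\infty$. As in Section 5 of MS, we work in the model
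$$
x\sim N(a_{\theta_*}\otimes\mu,\ \Sigma),
$$
with $\Sigma$ known and positive definite. The vector $\mu\in\mathbb R^k$ measures instrument strength and is unrestricted.

Let $\kappa$ be the condition number of $\Sigma$. After rescaling $x$, we have $I\preceq\Sigma^{-1}\preceq\kappa I$. We write $A\lesssim B$ if
$$
A\le\Big(\frac{k\kappa}{\alpha(1-\alpha)}\Big)^{C}B
$$
for an absolute constant $C$. The letters $K,K_0,K_1,\dots$ denote constants with $1\le K_i\lesssim1$. None depends on $\theta_*$, $\mu$, or the data.

Let $O_\theta=(a_\theta,b_\theta)\otimes I_k$ and $Q_\theta=O_\theta'\Sigma^{-1}O_\theta$, with $k\times k$ blocks $Q_\theta^{ij}$. Define
$$
\Gamma_\theta=[(b_\theta'\otimes I_k)\Sigma(b_\theta\otimes I_k)]^{-1},\quad
m_\theta=(Q_\theta^{11})^{-1}(a_\theta'\otimes I_k)\Sigma^{-1}x,\quad
\zeta_\theta=\Gamma_\theta Rb_\theta .
$$
The vectors $m_\theta$ and $\zeta_\theta$ are invertible linear transformations of the usual statistics $T$ and $S$. They are independent and Gaussian, with
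$$
\operatorname{Var}(m_\theta)=(Q_\theta^{11})^{-1},\qquad
\zeta_\theta\sim N\big(\Gamma_\theta\mu\sin(\theta_*-\theta),\ \Gamma_\theta\big).\tag{1}
$$

Put $AR(\theta)=\zeta_\theta'\Gamma_\theta^{-1}\zeta_\theta$ and $J=\min_\theta AR(\theta)$. The two statistics are $LR(\theta)=AR(\theta)-J$ and
$$
IL(\theta)=\int_{-\pi/2}^{\pi/2}e^{[AR(\theta)-AR(\theta+u)]/2}\,\det(Q_{\theta+u}^{11})^{-1/2}\,|\sin u|^{k-2}\,du .
$$
This is the integrated likelihood of MS after the substitution $\beta=\tan\theta$, up to a factor that does not involve the data.

Let $\varphi=LR/2$ for CLR and $\varphi=\log[(2\pi)^{k/2}IL]$ for CIL. Let $c(\theta,m)$ be the $1-\alpha$ quantile of $\varphi(\theta)$ under the null, given $m_\theta=m$. The confidence set is
$$
CS=\{\theta:f(\theta)\le0\},\qquad f(\theta)=\varphi(\theta)-c(\theta,m_\theta).
$$
The function $f$ has period $\pi$.

### 3.2 Exact Inversion

Let $\ell=1+|x|$. Section 4 gives constants $L,K_0\lesssim1$ such that, with $\Lambda=K_0\ell^2(1+J)^2$:

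- **(P1)** $f>0$ wherever $LR>L$.
- **(P2)** On every interval within distance $2/\ell$ of $\{LR\le L\}$, the function $f(\theta)-\Lambda\theta^2/2$ is concave, $f$ is $(\Lambda/\ell)$-Lipschitz, and the second derivative of $\varphi$ is at most $\Lambda$ in absolute value.

**Algorithm 1.**

1. Compute $J$ and $\{LR\le L\}$ by polynomial root finding. This is possible because $AR$ is a ratio of polynomials of degree at most $2k$ in $\beta$ (Moreira, Newey, and Sharifvaghefi, 2026).
2. Let $h_0$ be the largest number of the form $\pi2^{-n}$ with $h_0\le1/\ell$. List the cells $[ih_0,(i+1)h_0]$ of the circle that meet $\{LR\le L\}$.
3. Remove a cell $[\theta,\theta+h]$ from the list. Evaluate $f_i=f(\theta+ih)$ for $i=-1,0,1,2$, and put
$$
D^+=f_0-f_{-1}+\tfrac32\Lambda h^2,\qquad D^-=f_2-f_1-\tfrac32\Lambda h^2 .
$$
If $D^->0$ or $D^+<0$, mark the cell *monotone*. Otherwise, if $|f_0|>D^+-D^-$, mark it *zero-free*. Otherwise *split* it and list its two halves.
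4. Repeat Step 3 until the list is empty. Each monotone cell with $f_0f_1<0$ contains exactly one endpoint of $CS$, which is found by bisection.

The marks are correct. Subtract from $f$ the parabola with second derivative $\Lambda$ centered at the midpoint of the cell. By (P2) the result is concave, so its slopes in the cell lie between its slopes over the two neighboring cells. Adding back the parabola shows that every chord slope of $f$ in the cell lies in $[D^-/h,\,D^+/h]$.

**Theorem 1.** *Let $k\ge2$, let $\alpha\in(0,1)$, and let $\Sigma$ be positive definite. The following hold for both the CLR and the CIL test.*

*(a) For Lebesgue-almost every $x$, the set $CS$ is a finite union of closed arcs, and Algorithm 1 stops and returns all of them. The returned set has coverage exactly $1-\alpha$ for every $(\theta_*,\mu)$.*

*(b) The number $N$ of evaluations of $f$ in Step 3 satisfies $\sup_{\theta_*,\mu}\mathbb EN\lesssim1$. The same bound holds for the expected number of components of $CS$.*

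*(c) Let $\eta\in(0,1/2)$. Stop each bisection when its bracket has length at most $\eta\ell/\Lambda\le\eta$, and round outward. Uniformly in $(\theta_*,\mu)$, the resulting set $CS_\eta$ satisfies*
$$
0\le P(\theta_*\in CS_\eta)-(1-\alpha)\lesssim\eta,
$$
*and the expected total number of evaluations is $\lesssim\log(1/\eta)$.*

Inversion is exact in the same sense as the CQLR algorithm of MS: critical values are evaluated at individual points, and isolated roots are found by bisection. Part (a) also applies with an estimated $\Sigma$, provided $x$ has a density given the estimate. The output then has exactly the coverage of the feasible test.

## 4 Derivation of Theoretical Results

Dots denote derivatives in $\theta$. The matrices $Q_\theta$ and $\Gamma_\theta$ have eigenvalues in $[1,\kappa]$, and their first two derivatives have norm $\lesssim1$. Hence
$$
|\dot m_\theta|,\ |\ddot m_\theta|,\ |\zeta_\theta|,\ |\dot\zeta_\theta|,\ |\ddot\zeta_\theta|\lesssim\ell,\qquad
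|\dot{AR}|\lesssim\ell|\zeta_\theta|,\qquad |\ddot{AR}|\lesssim\ell^2.\tag{2}
$$
We also use the Cauchy–Schwarz bound by the Fisher information. If $\omega_s$ is the density of $N(b_s,V_s)$, then
$$
\|\partial_s\omega_s\|_1^2\le(\partial_sb)'V^{-1}(\partial_sb)+\tfrac12\operatorname{tr}[(V^{-1}\partial_sV)^2].\tag{3}
$$

### 4.1 A Common Representation

Let $\mathcal V$ be the closed cone of points $v=(v_1,v_2)=(\nu\cos u,\nu\sin u)$, with $\nu\in\mathbb R^k$ and $|u|\le\pi/2$. For a function $\psi$ on $\mathcal V$, define
$$
\mathcal M[\psi]=\sup_{\mathcal V}\psi\quad\text{(CLR)},\qquad
\mathcal M[\psi]=\log\iint e^{\psi}\,|\sin u|^{k-2}\,d\nu\,du\quad\text{(CIL)}.
$$
In both cases $\mathcal M$ is increasing, convex, and commutes with adding constants. Put
$$
\Phi(\theta,m,\zeta)=\mathcal M\big[v_2'\zeta-\tfrac12z'Q_\theta z\big],\qquad z=v-(m,0).\tag{4}
$$

We have $Q_\theta[O_\theta'x-(m_\theta,0)]=(0,\zeta_\theta)$. Therefore, at $(m_\theta,\zeta_\theta)$, the bracket in (4) is the log likelihood ratio of the mean $O_\theta v=a_{\theta+u}\otimes\nu$ against $a_\theta\otimes m_\theta$. Maximizing or integrating over $\nu$ gives
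$$
\varphi(\theta)=\Phi(\theta,m_\theta,\zeta_\theta).
$$
Thus $c(\theta,m)$ is the $1-\alpha$ quantile of $\Phi(\theta,m,\zeta)$ for $\zeta\sim N(0,\Gamma_\theta)$.

Let $g(m)=0$ for CLR and $g(m)=-(k-1)\log(1+|m|)$ for CIL.

**Lemma 1.** *Let $q(v)=\frac12z'Az+l'z+l_0$, where $z=v-(m,0)$, $\frac12I\preceq A\preceq2\kappa I$, and $|l|,|l_0|\le1$. Then*
$$
\big|\mathcal M[v_2'\zeta-q]-g(m)\big|\lesssim(1+|\zeta|)^2 .
$$

*Proof.* Put $b=3(1+|\zeta|)^2$. Since $v_2=z_2$,
$$
-2\kappa|z|^2-b\le v_2'\zeta-q\le-\tfrac18|z|^2+b .
$$
It suffices to show that $|\mathcal M[-t|z|^2]-g(m)|\lesssim1$ for $t\in[1/8,2\kappa]$. For CLR, both terms are zero.

For CIL, $|z|^2=|\nu-m\cos u|^2+|m|^2\sin^2u$, so
$$
e^{\mathcal M[-t|z|^2]}=(\pi/t)^{k/2}\int_{-\pi/2}^{\pi/2}e^{-t|m|^2\sin^2u}|\sin u|^{k-2}du .
$$
Use $2|u|/\pi\le|\sin u|\le|u|$. For a lower bound, restrict to $|u|\le1/(1+|m|)$. For an upper bound, bound the integral by $\pi$ if $|m|\le1$, and substitute $u=s/|m|$ otherwise. Both bounds are within a factor $e^{O(k\log(k\kappa)+\kappa)}$ of $(1+|m|)^{-(k-1)}$. ∎

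### 4.2 Convexity of Conditional Critical Values

We use Prékopa's (1973) theorem: if a nonnegative function is jointly log-concave in two groups of variables, its integral over one group is log-concave in the other.

**Proposition 2.** *Let $q$ range over quadratic polynomials on $\mathbb R^{2k}$ with positive definite Hessian, and $\Gamma$ over positive definite matrices. Then*
$$
F(q,\Gamma,y)=\int\mathbf 1\{\mathcal M[v_2'\zeta-q]\le y\}\,e^{-\zeta'\Gamma^{-1}\zeta/2}\,d\zeta
$$
*is jointly log-concave. Hence $\mathcal C(q,\Gamma,\lambda)=\inf\{y:\log F(q,\Gamma,y)\ge\lambda\}$ is jointly convex.*

*Proof.* The argument of $\mathcal M$ is linear in $(q,\zeta)$, so the indicator is that of a convex set of $(q,\zeta,y)$. Also, $\zeta'\Gamma^{-1}\zeta=\sup_w(2w'\zeta-w'\Gamma w)$ is jointly convex in $(\zeta,\Gamma)$. Prékopa's theorem gives the first claim. The epigraph of $\mathcal C$ is $\{\log F\ge\lambda\}$, which is convex. ∎

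In the rotating coordinates (4), the null value affects the critical value only through the smooth curves $Q_\theta$ and $\Gamma_\theta$. This yields a one-sided curvature bound that is free of instrument strength.

**Lemma 2.** *There is $K\lesssim1$ such that, as a function of $p=(\theta,m)\in\mathbb R^{1+k}$, $c$ is $K$-Lipschitz, $c(p)+\frac K2|p|^2$ is convex, and $|c(\theta,m)-g(m)|\le K$.*

*Proof.* The number $\mathcal C(q,\Gamma,\lambda)$ is the quantile of $\mathcal M[v_2'\zeta-q]$, for $\zeta\sim N(0,\Gamma)$, at probability $e^\lambda\det(2\pi\Gamma)^{-1/2}$.

Fix $p_1=(\theta_1,m_1)$. Describe $q$ by the coefficients $(A,l,l_0)$ of Lemma 1, centered at $m_1$. Then $c=\mathcal C\circ\gamma$, where, with $d=(m-m_1,0)$,
$$
\gamma(\theta,m)=\big(Q_\theta,\ -Q_\theta d,\ \tfrac12d'Q_\theta d,\ \Gamma_\theta,\ \log(1-\alpha)+\tfrac12\log\det(2\pi\Gamma_\theta)\big).
$$
Measure distance by the largest of the five operator or Euclidean norms.

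On the ball of radius $\alpha/(4k)$ around $\gamma(p_1)$, Lemma 1 applies. The probability level there is within a factor $e^{\pm\alpha/2}$ of $1-\alpha$, so it lies in $[(1-\alpha)/2,\,1-\alpha/4]$. Lemma 1 and Markov's inequality give $|\mathcal C-g(m_1)|\lesssim1$ on the ball. Being convex, $\mathcal C$ has Lipschitz constant $\lesssim1$ on the concentric ball of half the radius.

Near $p_1$, the first two derivatives of $\gamma$ are $\lesssim1$. Hence $c$ is locally $K$-Lipschitz, and for small $e$,
$$
c(p_1+e)+c(p_1-e)\ge2\,\mathcal C\Big(\frac{\gamma(p_1+e)+\gamma(p_1-e)}2\Big)\ge2c(p_1)-K|e|^2 .
$$
The constant does not depend on $p_1$. A continuous function whose small symmetric second differences are nonnegative at every point is convex, and the claims follow. ∎

### 4.3 Regularity of the Test Statistic

For CIL, let $\mathbb E^*$ and $\operatorname{Var}^*$ refer to the probability measure on $\mathcal V$ proportional to the integrand in (4).

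**Lemma 3.** *After enlarging $K$, the following hold.*

*(a) $\varphi(\theta)\ge\frac14LR(\theta)+g(m_\theta)-K$.*

*(b) For CIL, the gradient and Hessian of $\Phi$ in $(\theta,m,\zeta)$ have norm $\lesssim(1+|\zeta|)^4$.*

*(c) $|\dot\varphi|\lesssim\ell(1+|\zeta_\theta|)^4$ and $|\ddot\varphi|\lesssim\ell^2(1+|\zeta_\theta|)^4$.*

*Proof.* For CLR, (a) is immediate and (c) follows from (2). Consider CIL.

(a) By (2), $AR(t)-J\lesssim1$ within distance $1/\ell$ of a minimizer of $AR$. A subset of these $t$ of length at least $1/\ell$ has $|\sin(t-\theta)|\ge1/(\pi\ell)$. Also $\det Q_t^{11}\le\kappa^k$. Restricting the integral to that subset gives
$$
\varphi(\theta)\ge\tfrac12LR(\theta)-(k-1)\log\ell-K_1.
$$
Let $r(t)=x'\Sigma^{-1}x-AR(t)=m_t'Q_t^{11}m_t$. Then $r(t)\ge|(a_t'\otimes I_k)\Sigma^{-1}x|^2/\kappa$, so $r(0)+r(\pi/2)\ge|x|^2/\kappa$. Therefore
$$
|x|^2/(2\kappa)\le\max_tr(t)=r(\theta)+LR(\theta)\le\kappa|m_\theta|^2+LR(\theta).
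$$
It follows that $\ell\le2\kappa(1+|m_\theta|)(1+\sqrt{LR})$. Since $(k-1)\log(1+\sqrt{LR})\le LR/4+k^2$, part (a) follows.

(b) Let $\psi$ be the bracket in (4). Its first two derivatives in $(\theta,m,\zeta)$ are $\lesssim(1+|z|)^2$, and
$$
\nabla\Phi=\mathbb E^*\nabla\psi,\qquad\nabla^2\Phi=\mathbb E^*\nabla^2\psi+\operatorname{Var}^*(\nabla\psi).
$$
Lemma 1 with $A=Q_\theta$ and with $A=Q_\theta-I/2$ gives $\log\mathbb E^*e^{|z|^2/4}\lesssim(1+|\zeta|)^2$. Hence $\mathbb E^*|z|^4\lesssim(1+|\zeta|)^4$, which proves (b).

Part (c) follows from (b), (2), and the chain rule. ∎

We can now verify (P1) and (P2). Lemmas 2 and 3(a) give $f\ge LR/4-2K$, so (P1) holds with $L=8K$. Within distance $2/\ell$ of $\{LR\le L\}$, (2) gives $|\zeta_\theta|\lesssim1+\sqrt J$, and Lemma 3(c) then controls $\varphi$. By Lemma 2 and (2), the function $\theta\mapsto c(\theta,m_\theta)$ has Lipschitz constant $\lesssim\ell$, and its second differences at step $s$ are at least $-K_2\ell^2s^2$. This proves (P2).

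### 4.4 Ties with the Critical Value

**Lemma 4.** *Fix $(\theta,m)$, and write $\Phi(\zeta)=\Phi(\theta,m,\zeta)$ and $c=c(\theta,m)$.*

*(a) For every $\zeta_0$ and $\varrho>0$, $\ \max_{|e|\le\varrho}\Phi(\zeta_0+e)\ge\Phi(\zeta_0)+\varrho^2/(32k\kappa)$. For CIL, the Laplacian of $\Phi$ is at least $1/(16\kappa)$ everywhere.*

*(b) If $\zeta\sim N(\bar\zeta,\Gamma_\theta)$ and $D\ge0$, then $P(|\Phi(\zeta)-c|\le D)\lesssim(1+|\bar\zeta|)D$.*

*Proof.* (a) For CLR, let $v$ attain the supremum at $\zeta_0$. Choose a unit vector $n$ with $v_1,v_2\in\mathbb Rn$. The whole line $v+(0,tn)$ lies in $\mathcal V$, and the first-order condition along it gives
$$
\Phi(\zeta_0+sn)\ge\Phi(\zeta_0)+s\,n'v_2+st-\kappa t^2/2 .
$$
Take $s=\pm\varrho$ with $s\,n'v_2\ge0$, and $t=s/\kappa$.

For CIL, the Laplacian equals $\operatorname{tr}\operatorname{Var}^*(v_2)$. In the coordinates $v=(v_1,tv_1)$, the weight in $\mathcal M$ is $|t|^{k-2}dv_1\,dt$. Given $v_1\ne0$, the density of $t$ is therefore proportional to $|t|^{k-2}e^{bt-at^2/2}$, where $0<a\le\kappa|v_1|^2$. By symmetry, assume $b\ge0$.

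This density has a global mode $t_0\ge0$ with $at_0^2\ge k-2$. To the right of $t_0$, its logarithm has second derivative at least $-2a$. Its maximum is therefore at most $(\int_0^\infty e^{-as^2}ds)^{-1}=2\sqrt{a/\pi}$. A density bounded by $B$ has variance at least $1/(12B^2)$, so $\operatorname{Var}^*(t\mid v_1)\ge1/(16a)$. Thus $\operatorname{tr}\operatorname{Var}^*(v_2)\ge1/(16\kappa)$. Averaging $\Phi$ over the sphere of radius $\varrho$ around $\zeta_0$ gives the first claim.

(b) The convex set $\mathcal A=\{\Phi\le c\}$ has probability at least $1-\alpha$ under $N(0,\Gamma_\theta)$. Its intersection with a centered ball of radius $\lesssim1$ has probability at least $(1-\alpha)/2$. Since $\Gamma_\theta\succeq I$, this intersection has width at least $(1-\alpha)/2$ in every direction. By John's ellipsoid theorem, it contains a ball of radius $\varrho=(1-\alpha)/(4k)$. By (a), the center $\zeta_0$ of that ball satisfies
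$$
|\zeta_0|\lesssim1,\qquad\Phi(\zeta_0)\le c-\sigma,\qquad\sigma=\varrho^2/(32k\kappa).
$$

Let $\mathcal A_s=\zeta_0+s(\mathcal A-\zeta_0)$. For $0<D\le\sigma/4$, convexity gives
$$
\{|\Phi-c|\le D\}\subset\mathcal A_{1+D/\sigma}\setminus\mathcal A_{1-2D/\sigma}.
$$
Now $\zeta\in\mathcal A_s$ if and only if the Gaussian vector $\zeta_0+(\zeta-\zeta_0)/s$ lies in $\mathcal A$. By (3), $|\partial_sP(\zeta\in\mathcal A_s)|\lesssim1+|\bar\zeta|$ for $s\in[1/2,2]$. This proves (b) for $0<D\le\sigma/4$. The case $D=0$ follows by taking limits, and the case $D>\sigma/4$ is trivial. ∎

### 4.5 Proof of Theorem 1

Write $x=a_{\theta_*}\otimes\mu+\epsilon$ and $\ell_*=1+|\mu|$. For $j\ge1$, let $\mathcal E_j=\{j-1\le|\epsilon|<j\}$ and $P_j=P(\mathcal E_j)$. Gaussian concentration gives $P_j\le\exp[-(j-1-\sqrt{2k})_+^2/2]$. Let $N_h$ be the number of split cells of length $h$, and put $\tau=\ell_*h$.

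*Step 1: the cells lie in a deterministic window.* On $\mathcal E_j$,
$$
\ell\le2j\ell_*,\qquad\ell_*\le2j\ell,\qquad J\le AR(\theta_*)\le\kappa j^2 .
$$
Hence only $\tau\le2j$ occurs, and $\Lambda h^2\lesssim j^6\tau^2$.

If $LR(\theta)\le L$, then $|Rb_\theta|^2\le AR(\theta)\lesssim j^2$, so $\ell_*|\sin(\theta-\theta_*)|\lesssim j$. Modulo $\pi$, every listed cell therefore has its left endpoint in a nonrandom interval $\Theta_j$, centered at $\theta_*$ and of length $\lesssim j/\ell_*$. This interval contains $\lesssim j/\tau$ points of $h\mathbb Z$. Thus
$$
\mathbb E[N_h\mathbf 1_{\mathcal E_j}]\lesssim jP_j/\tau.\tag{5}
$$
Since $\ell_*h_0\ge1/(4j)$, there are $\lesssim j^2$ initial cells on $\mathcal E_j$. By (1), $|\mathbb E\zeta_\theta|\lesssim j$ for $\theta\in\Theta_j$.

*Step 2: a split forces a near tie.* Suppose $\mathcal E_j$ occurs and $[\theta,\theta+h]$ is split. Then $|f_0|\le D^+-D^-$. Put $p_i=(\theta+ih,m_{\theta+ih})$. The bound on $\ddot\varphi$ in (P2) gives
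$$
|f(\theta)|\le5\Lambda h^2+c(p_2)-c(p_1)-c(p_0)+c(p_{-1}).\tag{6}
$$
We bound the right side by a function of $m_\theta$ alone.

By Lemma 2,
$$
c(p)=c(p_0)+w'(p-p_0)+\chi(p)-\tfrac K2|p-p_0|^2,
$$
where $|w|\le K$ and $\chi$ is convex, nonnegative, and zero at $p_0$. By (2), $|p_i-p_0|\lesssim j\tau$ and $|p_2-p_1-p_0+p_{-1}|\lesssim j\tau^2$. So the four $c$ terms in (6) total at most $K_3j^2\tau^2+\chi(p_2)+\chi(p_{-1})$.

Let $e_0,\dots,e_k$ be the coordinate vectors of $\mathbb R^{1+k}$. Put $s_0=4h$ and $s_1=\dots=s_k=K_4j\tau$. For $K_4$ large enough, $p_2$ and $p_{-1}$ lie in the convex hull of the points $p_0\pm s_ie_i$. Define
$$
\delta_ic(p)=c(p+s_ie_i)+c(p-s_ie_i)-2c(p).
$$
Since $\chi$ is convex and nonnegative, each of $\chi(p_2)$ and $\chi(p_{-1})$ is at most
$$
\sum_{i=0}^k[\chi(p_0+s_ie_i)+\chi(p_0-s_ie_i)]=\sum_{i=0}^k[\delta_ic(p_0)+Ks_i^2].
$$
Therefore
$$
|f(\theta)|\le\bar D_\theta:=K_5j^6\tau^2+2\sum_{i=0}^k\delta_ic(\theta,m_\theta).
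$$
By Lemma 2, we can choose $K_5$ so that $\bar D_\theta\ge0$ for every sample.

The variable $\bar D_\theta$ depends on the data only through $m_\theta$, which is independent of $\zeta_\theta$. Applying Lemma 4(b) conditionally on $m_\theta$ gives
$$
\mathbb E[N_h\mathbf 1_{\mathcal E_j}]\le\sum_{\theta\in h\mathbb Z\cap\Theta_j}P(|f(\theta)|\le\bar D_\theta)\lesssim j\sum_{\theta\in h\mathbb Z\cap\Theta_j}\mathbb E\bar D_\theta.\tag{7}
$$

*Step 3: second differences are small on average.* Let $\omega_\theta$ be the density of $m_\theta$. For $i\ge1$, view $e_i$ as a vector in $\mathbb R^k$. A change of variables, the Lipschitz bound on $c$, and (3) give
$$
\mathbb E\,\delta_ic(\theta,m_\theta)=\int[c(\theta,m+s_ie_i)-c(\theta,m)]\,[\omega_\theta(m)-\omega_\theta(m+s_ie_i)]\,dm\lesssim j^2\tau^2 .
$$

For $i=0$, put $d(\theta,m)=c(\theta+4h,m)-c(\theta,m)$. Then $|d|\le4Kh$ and $\delta_0c(\theta,m)=d(\theta,m)-d(\theta-4h,m)$. The mean of $m_\theta$ has derivative $\lesssim\ell_*$ and its variance has derivative $\lesssim1$. So (3) gives $\|\omega_{\theta+4h}-\omega_\theta\|_1\lesssim\tau$. Summation by parts over the consecutive points of $h\mathbb Z\cap\Theta_j$ leaves at most eight boundary terms, and yields
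$$
\sum_\theta\mathbb E\,\delta_0c(\theta,m_\theta)\le4Kh\Big(8+\sum_\theta\|\omega_{\theta+4h}-\omega_\theta\|_1\Big)\lesssim jh\le j\tau .
$$
The sum in (7) has $\lesssim j/\tau$ terms. Combining these bounds,
$$
\mathbb E[N_h\mathbf 1_{\mathcal E_j}]\lesssim j^8\tau.\tag{8}
$$

*Step 4: summing over cell lengths.* The values of $\tau$ form a geometric sequence with ratio $1/2$. By (5) and (8),
$$
\sum_h\mathbb E[N_h\mathbf 1_{\mathcal E_j}]\lesssim\sum_h\min\{j^8\tau,\ jP_j/\tau\}\lesssim j^5\sqrt{P_j}.
$$
Each split adds two cells, and each cell needs four evaluations. Including the initial cells, $\mathbb E[N\mathbf 1_{\mathcal E_j}]\lesssim j^5\sqrt{P_j}$. Summing over $j$ gives $\mathbb EN\lesssim1$.

In particular, the algorithm stops almost surely. Since $x$ has a positive density, it stops for almost every $x$. By Lemma 4(b), almost surely $f$ vanishes at none of the countably many possible cell endpoints. By (P1), every zero of $f$ then lies inside a monotone cell, and each such cell contains at most one zero. The output is therefore $CS$, which has at most $N$ components. Lemma 4(b) with $D=0$ also shows that $P(f(\theta_*)\le0)=1-\alpha$. This proves (a) and (b).

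*Step 5: rounding.* By the Lipschitz bound in (P2), $\{f\le0\}\subset CS_\eta\subset\{f\le\eta\}$. Lemma 4(b) with $\bar\zeta=0$ gives the coverage bound. On $\mathcal E_j$, each endpoint needs $\lesssim j+\log(1/\eta)$ bisections. Multiplying the bound on $\mathbb E[N\mathbf 1_{\mathcal E_j}]$ by this factor and summing over $j$ proves (c). ∎

## 5 Extensions

### 5.1 Simulated Critical Values

Theorem 1 counts an evaluation of $c$ as one operation. In applications, $c$ is usually simulated. The simulated tests can also be inverted exactly, and they retain exact coverage.

Draw $\xi_1,\dots,\xi_M$ from $N(0,\Sigma)$, independently of each other and of the data. Use the same draws for every $\theta$. Let $\zeta_\theta^{(i)}$ be $\zeta_\theta$ computed from $\xi_i$ instead of $x$. Assume that $\alpha(M+1)$ is an integer, and define
$$
f^{(i)}(\theta)=\varphi(\theta)-\Phi(\theta,m_\theta,\zeta_\theta^{(i)}),\qquad
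CS^M=\big\{\theta:\#\{i:f^{(i)}(\theta)\le0\}\ge\alpha(M+1)\big\}.
$$
Let $G_M(\theta)$ be the fraction of draws with $f^{(i)}(\theta)>0$. It is the simulated version of $G(\theta)$.

**Theorem 2.**

*(a) For both tests, $CS^M$ has coverage exactly $1-\alpha$ for every $(\theta_*,\mu)$ and every $\Sigma$.*

*(b) For CLR, and for every $x$, $\Sigma$, and draws, there are explicit nonzero polynomials $\Delta_1,\dots,\Delta_M$ in $\beta$, each of degree less than $16k^2$, whose real roots include all finite endpoints of $CS^M$. Moreover, for every $\eta>0$,*
$$
P\Big(\sup_{|\theta|<\pi/2}|G_M(\theta)-G(\theta)|>\eta\ \Big|\ x\Big)\le8(32k^2M+1)\,e^{-M\eta^2/32}.
$$

*(c) For CIL, Algorithm 1 with adjusted $L$ and $\Lambda$ isolates all zeros of $f^{(1)},\dots,f^{(M)}$ with probability one. These zeros determine $CS^M$. The expected number of evaluations needed to isolate them is $\lesssim M$, uniformly in $(\theta_*,\mu)$.*

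The proof is in the appendix. Part (b) involves no unspecified constant, no exceptional samples, and no dependence on $\kappa$. The set is recovered by testing each real root and one point in each complementary interval. In part (c), each evaluation requires only one-dimensional integrals.

### 5.2 The CQLR Critical Value Function

Let $c^Q(r)$ be the CQLR critical value when the rank statistic equals $r$. MS verify its shape numerically for $k\le150$.

**Proposition 3.** *For every $k\ge2$ and $\alpha\in(0,1)$, the function $c^Q$ is strictly decreasing and strictly convex on $[0,\infty)$.*

*Proof.* The QLR statistic is the larger root of $y^2-(AR-r)y-r\,LM$. Conditionally under the null, $LM$ and $AR-LM$ are independent $\chi^2_1$ and $\chi^2_{k-1}$ variables (Kleibergen, 2005). For $y>0$, the conditional distribution function is therefore
$$
H(y,r)=P\Big(\frac{S_1^2}{y}+\frac{S_2^2+\dots+S_k^2}{y+r}\le1\Big),\qquad S\sim N(0,I_k).
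$$
The left side of the inequality is jointly convex in $(S,y,r)$. By Prékopa's theorem, $H$ is log-concave. So the epigraph $\{H\ge1-\alpha\}$ of $c^Q$ is convex.

Rescaling the ellipsoid to the unit ball shows that $H$ is real analytic. Both partial derivatives are positive, because increasing $y$ or $r$ lengthens axes of the ellipsoid. Hence $c^Q$ is analytic and strictly decreasing. If it were affine on an interval, it would be affine on $[0,\infty)$ and would become negative. This is impossible, so the convexity is strict. ∎

## 6 Conclusion

The CLR and CIL tests can be inverted exactly under HAC errors, with exact or simulated critical values. The resulting sets have no coverage error, and the expected cost is bounded uniformly in instrument strength.

Two limitations remain. First, we remove the dependence of the cost on $\kappa$ only for the simulated CLR test. We do not know whether it can be removed in Theorem 1 or Theorem 2(c). Second, the constants in Algorithm 1 come from crude inequalities, and we report no numerical experiments. An efficient implementation of that algorithm would need sharper constants.

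## Appendix: Additional Proofs

### Proof of Proposition 1

Let $|\mu|\to\infty$. At each node $\theta$, (1) gives $LR(\theta)\ge AR(\theta)-AR(\theta_*)\to\infty$ in probability. By Lemmas 1 and 3(a),
$$
G(\theta)\ge P\big(K_6(1+|\zeta|)^2\le LR(\theta)/4-K\ \big|\ x\big),
$$
where $\zeta\sim N(0,\Gamma_\theta)$ is independent of $x$. So $G(\theta)\to1$ in probability at every node. The value $\widehat G(\theta_*)$ is a fixed linear combination of the nodal values, with weights summing to one. Hence $\widehat G(\theta_*)\to1$ in probability. ∎

### Proof of Theorem 2

**(a)** Given $m_{\theta_*}$, the vectors $\zeta_{\theta_*},\zeta_{\theta_*}^{(1)},\dots,\zeta_{\theta_*}^{(M)}$ are i.i.d. The function $\Phi$ is convex in $\zeta$ and, by Lemma 4(a), nowhere locally constant. Its level sets are therefore null, and ties have probability zero. Thus $\#\{i:f^{(i)}(\theta_*)\le0\}$ is uniform on $\{0,\dots,M\}$, which gives (a).

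**(b)** We work in the coordinate $\beta$. Let $B_\beta=(1,-\beta)'\otimes I_k$, and define
$$
d(\beta)=\det(B_\beta'\Sigma B_\beta),\qquad\Pi_\beta=\Sigma B_\beta(B_\beta'\Sigma B_\beta)^{-1}B_\beta'.
$$
The polynomial $d$ is positive and has degree exactly $2k$. By the adjugate formula, the entries of $d(\beta)\Pi_\beta$ are polynomials of degree at most $2k$.

Put $r(t;y)=y'\Sigma^{-1}(I-\Pi_t)y$ and $\bar r=\sup_tr(t;x)$. The vector $y(\beta)=x+\Pi_\beta(\xi_i-x)$ has the same $m_\theta$ as $x$ and the same $\zeta_\theta$ as $\xi_i$. In particular, $r(\beta;y(\beta))=r(\beta;x)$. Hence $f^{(i)}\le0$ at $\beta$ if and only if
$$
r(t;y(\beta))\ge\bar r\quad\text{for some }t\in\mathbb R\cup\{\infty\}.\tag{9}
$$

The function
$$
H(\beta,t)=d(\beta)^2\,d(t)\,[r(t;y(\beta))-\bar r]
$$
is a polynomial of degree at most $4k$ in $\beta$ and at most $2k$ in $t$. Let $H_\infty(\beta)$ be its coefficient on $t^{2k}$. This coefficient has the sign of $r(\infty;y(\beta))-\bar r$. If $H_\infty\equiv0$, then (9) always holds, and we set $\Delta_i=1$.

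Otherwise, let $\tilde H$ be the product of the distinct irreducible factors of $H$. Let $\Delta_i(\beta)$ be the resultant of $\tilde H$ and $\partial_t\tilde H$ with respect to $t$. It is nonzero because $\tilde H$ has no repeated factor. The Sylvester determinant shows that its degree is at most $4k(4k-1)$. It also shows that $\Delta_i$ vanishes at each zero of the leading coefficient of $\tilde H$, that is, at each zero of $H_\infty$.

On an interval free of roots of $\Delta_i$, the coefficient $H_\infty$ has constant nonzero sign. The polynomial $\tilde H(\beta,\cdot)$ has constant degree and simple roots there, so its number of real roots is constant. Condition (9) holds exactly when $H_\infty(\beta)>0$ or that number is positive. Hence $\mathbf 1\{f^{(i)}\le0\}$ is constant on the interval. This proves the first claim.

It follows that, for any $M$ draws, the vector of the $M$ indicators takes at most $32k^2M+1$ values as $\beta$ varies. The Vapnik–Chervonenkis inequality states that, for a class of events with shatter coefficient $s(M)$, some empirical frequency differs from its probability by more than $\eta$ with probability at most $8s(M)e^{-M\eta^2/32}$ (Devroye, Györfi, and Lugosi, 1996, Theorem 12.5). This gives the second claim.

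**(c)** Fix $i$. Lemmas 1 and 3(a) give $f^{(i)}\ge LR/4-K_7(1+|\xi_i|)^2$, so we take $L=4K_7(1+|\xi_i|)^2$. Within distance $2/\ell$ of $\{LR\le L\}$, Lemma 3(b) bounds the absolute second derivative of $f^{(i)}$ by
$$
\Lambda=K_8\,\ell^2(1+\sqrt J+|\xi_i|)^6 .
$$
With these constants the marks are correct, and a cell is split only if $|f^{(i)}(\theta)|\le5\Lambda h^2$.

We next show that
$$
P(|f^{(i)}(\theta)|\le D)\lesssim D^{2/3}.\tag{10}
$$
Condition on $m_\theta$, and let $\zeta$ be Gaussian with variance $\Gamma_\theta$ and any mean. Each coordinate of $\zeta$ has conditional density at most one given the others. For all $s>0$ and $y\in\mathbb R$,
$$
P(|\nabla\Phi(\zeta)|\le s)\lesssim s,\qquad P\big(|\Phi(\zeta)-y|\le D,\ |\nabla\Phi(\zeta)|>s\big)\lesssim D/s,\tag{11}
$$
where the gradient is in $\zeta$.

For the first bound, Lemma 4(a) shows that at each point $\partial_l^2\Phi\ge1/(16k\kappa)$ for some $l$. On a line in direction $l$, the function $\partial_l\Phi$ is nondecreasing. So the part of the line where this inequality holds and $|\partial_l\Phi|\le s$ has length at most $32k\kappa s$.

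For the second bound, $|\partial_l\Phi|>s/\sqrt k$ for some $l$. A line in direction $l$ consists of at most two pieces on which $\Phi$ is monotone. So the part of the line where this inequality holds and $|\Phi-y|\le D$ has length at most $4\sqrt kD/s$. Summing over $l$ proves (11).

The vectors $\zeta_\theta$ and $\zeta_\theta^{(i)}$ are conditionally independent. Either both gradients have norm at most $s$, or one has norm above $s$. By (11), the probability in (10) is $\lesssim s^2+D/s$. Taking $s=D^{1/3}$ proves (10).

Now repeat Step 1 of Section 4.5 with $\mathcal E_j=\{j-1\le|\epsilon|+|\xi_i|<j\}$. On this event, $\Lambda h^2\lesssim j^8\tau^2$. The counting bound (5) and (10) give
$$
\mathbb E[N_h\mathbf 1_{\mathcal E_j}]\lesssim\min\{jP_j/\tau,\ j^7\tau^{1/3}\}.
$$
The sum over $h$ is $\lesssim j^7P_j^{1/4}$. The sum of these bounds over $j$, together with the initial cells, is $\lesssim1$. Summing over the $M$ draws gives the cost bound and almost sure termination. By (10), almost surely no zero is a cell endpoint.

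Finally, given $x$ and $\xi_i$, the function $f^{(i)}$ has finitely many zeros. Because the level sets of $\Phi$ are null, another draw vanishes at one of them with probability zero. Bisection therefore orders all the zeros after finitely many steps. Their order and the signs of the $f^{(i)}$ determine $CS^M$. ∎
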